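\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\Qbar}{\overline{\mathbb Q}}
\newcommand{\GG}{\mathbb G_{\mathrm m}}
\newcommand{\Cbar}{\overline C}
\newcommand{\Sbar}{\overline S}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bc}{\mathbf c}
\newcommand{\bx}{\mathbf x}
\DeclareMathOperator{\ord}{ord}
\newcommand{\step}[1]{\par\bigskip\noindent\textbf{#1}\par\nopagebreak\medskip}

\title[Fermat quotients and unlikely intersections]{Fermat quotients \\ and unlikely intersections in tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

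\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bombieri, Masser and Zannier that a curve in $\GG^n$, defined over $\Qbar$ and lying in no translate of a proper algebraic subgroup, has only finitely many points satisfying two independent multiplicative relations. The degree of these points is bounded by working at a single prime $p$, with the Weierstrass preparation theorem and one congruence modulo $p^2$. The proof needs no Lehmer-type bound, no counting of rational points and no functional transcendence.
\end{abstract}

\maketitle

\section{Introduction}

A curve in the torus $\GG^n$ is not expected to meet a given algebraic subgroup of codimension two. Bombieri, Masser and Zannier showed that such ``unlikely intersections'' remain finite in number even when the subgroup is allowed to vary:

\begin{thm}[{\cite[Theorem 2]{BMZ}}] \label{main}
Let $X\subset\GG^n$ be an irreducible curve defined over $\Qbar$, and suppose that $x_1^{m_1}\cdots x_n^{m_n}$ is non-constant on $X$ for every non-zero $(m_1,\dots,m_n)\in\ZZ^n$. Then only finitely many points $(\xi_1,\dots,\xi_n)$ of $X$ satisfy
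\begin{equation} \label{two}
\xi_1^{a_1}\cdots\xi_n^{a_n}=\xi_1^{b_1}\cdots\xi_n^{b_n}=1
\end{equation}
for some linearly independent $(a_1,\dots,a_n),(b_1,\dots,b_n)\in\ZZ^n$.
\end{thm}

Our purpose is to prove this theorem from textbook facts alone: the basic properties of heights on a curve, good reduction at almost all primes, and Weierstrass preparation.

As in \cite{BMZ}, we bound the height and the degree of the points and apply Northcott's theorem. The degree is the harder part. In \cite{BMZ} it is controlled through the lower bound of Amoroso and David \cite{AD} for the higher-dimensional Lehmer problem. Capuano, Masser, Pila and Zannier \cite{CMPZ} need only a weak lower bound for heights, but combine it with a refinement of the Pila--Wilkie counting theorem \cite{PW} and with Ax's theorem \cite{Ax}.

The closest work to ours is that of Dogra \cite{Dogra}, who gave a $p$-adic proof for $n=3$ in three steps. He first bounds the ramification of the points, following Coleman \cite{Coleman}, by comparing Newton polygons of $p$-adic logarithms. He then confines the unramified points to finitely many residue discs by a computation modulo $p^2$; this follows Voloch \cite{Voloch} and goes back to the work of Raynaud \cite{Raynaud} and Buium \cite{Buium} on the Manin--Mumford conjecture. Finally, he treats these discs by means of Ax's theorem and the finiteness theorems of Liardet and Siegel. Dogra and Pandit \cite{DP} have extended the method to curves in abelian varieties, where they use it to bound the degree.

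We keep the second of these steps: Lemma \ref{frobenius} below is a form of the result of \cite[Section 4]{Dogra}, including the observation that only the exponents modulo $p$ matter. Our contribution is to replace the other two by a lemma of a few lines, valid for every $n$. The logarithm does not distinguish between roots of unity, and can have infinitely many zeros in one residue disc. We avoid it by noting that \eqref{two} always implies an \emph{exact} relation $\xi_1^{c_1}\cdots\xi_n^{c_n}=1$ with \emph{coprime} exponents. Such a relation is shared by all the conjugates of the point, and it has boundedly many solutions in each residue disc, however large the exponents are. This controls the ramification and the number of conjugates at the same time.

\begin{rmk}
Maurin \cite{Maurin} obtained the same conclusion assuming only that $X$ lies in no proper algebraic subgroup. We do not treat that extension, nor the counting theorem for definable sets in the appendix of \cite{CMPZ}. For the general background, see \cite{Zannier}. The uniformity of our bound for the degree is discussed in Remark \ref{uniform}.
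\end{rmk}

\section{Preliminaries}

Let $C$ be the smooth projective model of $X$. We regard $x_1,\dots,x_n$ as rational functions on $C$, call $S$ the set of their zeros and poles, and write $\bx^{\ba}=x_1^{a_1}\cdots x_n^{a_n}$ for $\ba\in\ZZ^n$. We fix a number field $K$ over which $C$, the $x_i$ and each point of $S$ are defined. A function without zeros or poles is constant, so the hypothesis of Theorem \ref{main} says that the integer matrix
\[ M=(\ord_s x_i)_{s\in S,\ 1\le i\le n} \]
has rank $n$.

Let $\Sigma$ be the set of $P\in C\setminus S$ such that $\bx^{\ba}(P)=\bx^{\bb}(P)=1$ for some linearly independent $\ba,\bb\in\ZZ^n$. These points are algebraic, since $\bx^{\ba}$ is non-constant. Every point of $X$ comes from a point of $C\setminus S$, so we have to prove that $\Sigma$ is finite.

We denote by $h$ the absolute logarithmic Weil height on $\Qbar$. It satisfies $h(\alpha\beta)\le h(\alpha)+h(\beta)$ and $h(\alpha^m)=|m|h(\alpha)$, and by Northcott's theorem there are only finitely many algebraic numbers of bounded height and degree. Moreover, if $u,v\in K(C)$ are non-constant, then for $P\in C(\Qbar)$
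\begin{equation} \label{ratio}
\frac{h(u(P))}{h(v(P))}\longrightarrow\frac{\deg u}{\deg v}\qquad\text{as } h(v(P))\to\infty;
\end{equation}
see \cite[Proposition B.3.5]{HS}. (This holds because a divisor of positive degree on $C$ is ample, so that its height is bounded below.)

\section{On residue discs and Fermat quotients} \label{padic}

In this section we choose the prime and recall the $p$-adic notions to be used.

For $i=1,\dots,n$, let $f_i\in\ZZ[U,V]$ be irreducible over $\QQ$ with $f_i(x_1,x_i)=0$; for instance $f_1=V-U$. Up to a factor, $f_i(x_1,V)$ is the minimal polynomial of $x_i$ over $\QQ(x_1)$, so the function $(\partial f_i/\partial V)(x_1,x_i)$ is not zero.

Let $p$ be an odd prime unramified in $K$, and fix an embedding $\Qbar\subset\CC_p$. Let $F\subset\CC_p$ be the completion of the maximal unramified extension of $\QQ_p$, with ring of integers $W$ and residue field $k=W/pW=\overline{\FF}_p$. Thus $K\subset F$. Each of the following conditions excludes only finitely many primes, and we fix once and for all a prime $p$ satisfying them:
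\begin{enumerate}
\item[(a)] $C$ extends to a smooth projective curve $\mathcal C$ over $W$, with irreducible special fibre $\Cbar$, and the points of $S$ have distinct reductions, forming a set $\Sbar\subset\Cbar(k)$;
\item[(b)] the functions $x_i$ and $(\partial f_i/\partial V)(x_1,x_i)$ have neither a zero nor a pole along $\Cbar$, that is, they reduce to non-zero rational functions on $\Cbar$;
\item[(c)] $M$ has rank $n$ modulo $p$.
\end{enumerate}

The \emph{residue disc} $D_Q$ of a point $Q\in\Cbar(k)$ is the set of points of $C(\CC_p)$ reducing to $Q$. By Hensel's lemma it contains a point of $C(F)=\mathcal C(W)$. Choose one as its centre, taking the point of $S\cap D_Q$ if there is one, and let $t$ be a local equation at $Q$ for this section of $\mathcal C$. By smoothness, the completed local ring of $\mathcal C$ at $Q$ is $W[[t]]$, and $t$ identifies $D_Q$ with the disc $|t|<1$, the points over $F$ corresponding to $pW$ (for reduction of curves, see \cite[Section 10.1]{Liu}). If $m$ is the order of $\bx^{\ba}$ at the centre, then by (a) and (b) no component of the divisor of $t^{-m}\bx^{\ba}$ passes through $Q$. Hence
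\begin{equation} \label{expansion}
\bx^{\ba}=t^m e(t)\qquad\text{with } e\in W[[t]]^{\times}.
\end{equation}

We keep the name $x_i$ for the reduction of $x_i$, and consider on $\Cbar$ the differentials
\[ \omega_{\ba}=\frac{d\bx^{\ba}}{\bx^{\ba}}=\sum_{i=1}^n a_i\frac{dx_i}{x_i}, \]
which depend only on $\ba$ modulo $p$. By \eqref{expansion}, $\omega_{\ba}$ has at most simple poles, all in $\Sbar$, and its residues at the points of $\Sbar$ are the entries of $M\ba$ modulo $p$. So (c) gives
\begin{equation} \label{nonzero}
\omega_{\ba}\ne0\qquad\text{whenever } \ba\not\equiv\mathbf 0\pmod p.
\end{equation}

Finally, let $\sigma$ be the Frobenius automorphism of $W$, so that $\sigma(z)\equiv z^p\pmod p$. The \emph{Fermat quotient} $q:W^{\times}\to k$ is defined by
\[ \sigma(z)\equiv z^p\bigl(1+p\,q(z)\bigr)\pmod{p^2}. \]
Clearly $q(zz')=q(z)+q(z')$. As $p$ is odd and $F$ is unramified, the roots of unity of $F$ have order prime to $p$. Therefore $q$ vanishes on them.

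To see how Frobenius will be used, take the line $x_1+x_2=1$. If $\xi$ and $1-\xi$ are roots of unity in $W$, applying $\sigma$ gives $\xi^p+(1-\xi)^p=1$. So $\xi$ is a root of the integer polynomial $(U^p+(1-U)^p-1)/p$. This is non-zero modulo $p$, because its derivative is $U^{p-1}-(1-U)^{p-1}$. Hence $\xi$ lies in one of finitely many residue discs.

\section{Proof of Theorem \ref{main}}

Given $P\in\Sigma$, we proceed as follows.
\begin{enumerate}
\item \textbf{Normalizing the relations:} we find a relation $\bx^{\ba}(P)=1$ with $\ba$ primitive.
\item \textbf{Counting in one disc:} this equation has boundedly many solutions in each residue disc, and outside finitely many discs they are defined over $F$.
\item \textbf{Applying Frobenius:} the second relation confines the solutions over $F$ to finitely many discs.
\item \textbf{Bounding the height:} we compare $\bx^{\ba}$ with a monomial from a fixed finite set.
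\item \textbf{End of the proof:} steps 1--3 bound the number of conjugates of $P$, and Northcott's theorem applies.
\end{enumerate}

\step{4.1 Normalizing the relations:}

We start with an elementary remark, which expresses the fact that finite groups of roots of unity are cyclic.

\begin{lem} \label{primitive}
For every $P\in\Sigma$ there are $\ba,\bb\in\ZZ^n$, linearly independent modulo $p$, such that $\bx^{\ba}(P)=1$ and $\bx^{\bb}(P)$ is a root of unity.
\end{lem}

\begin{proof}
The $\bc\in\ZZ^n$ for which $\bx^{\bc}(P)$ is a root of unity form a subgroup $\Lambda$ of rank at least $2$, and $\ZZ^n/\Lambda$ is torsion-free. So $\Lambda$ contains two members $\ba,\bb$ of a basis of $\ZZ^n$. Write $\bx^{\ba}(P)=\zeta^r$ and $\bx^{\bb}(P)=\zeta^{r'}$ with a single root of unity $\zeta$ and integers $r,r'\ge0$. Replacing $(\ba,\bb)$ repeatedly by $(\ba-\bb,\bb)$ or $(\bb,\ba)$, as in Euclid's algorithm, we reach $r=0$. The two vectors still belong to a basis of $\ZZ^n$, so they are independent modulo $p$.
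\end{proof}

\step{4.2 Counting in one disc:}

\begin{lem} \label{disc}
Let $\ba\not\equiv\mathbf 0\pmod p$ and $Q\in\Cbar(k)$. The equation $\bx^{\ba}=1$ has at most $1+\ord_Q\omega_{\ba}$ solutions in $D_Q$. If $\ord_Q\omega_{\ba}=0$, any solution in $D_Q$ lies in $C(F)$.
\end{lem}

\begin{proof}
Recall that $\omega_{\ba}\ne0$ and $\ord_Q\omega_{\ba}\ge-1$. If $m\ne0$ in \eqref{expansion}, then $|\bx^{\ba}|=|t|^m\ne1$ on $D_Q$ and there is no solution. If $m=0$, then $\omega_{\ba}=\bar e'(t)\,dt/\bar e(t)$, where $\bar e\in k[[t]]^{\times}$ is the reduction of $e$. So $\bar e-1$ is non-zero, of order
\[ \nu\le1+\ord_t\bar e'=1+\ord_Q\omega_{\ba}. \]
By the Weierstrass preparation theorem, $e-1$ is the product of a unit of $W[[t]]$ and a monic polynomial of degree $\nu$ over $W$. It therefore has at most $\nu$ zeros in $|t|<1$, and if $\nu\le1$ any such zero lies in $pW$.
\end{proof}

\step{4.3 Applying Frobenius:}

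We now extend the example of Section \ref{padic}. The polynomial $R$ below, and the idea of differentiating it, are those of \cite{Voloch} and \cite[Section 4]{Dogra}. We apply them to the fixed equations $f_i$, rather than to an equation between $\bx^{\ba}$ and $\bx^{\bb}$.

\begin{lem} \label{frobenius}
Let $\ba,\bb\in\ZZ^n$ be linearly independent modulo $p$. There is a finite set $E\subset\Cbar(k)$, depending on $\ba$ and $\bb$ only through their classes modulo $p$, which contains the reduction of every $P\in C(F)$ at which both $\bx^{\ba}$ and $\bx^{\bb}$ are roots of unity.
\end{lem}

\begin{proof}
By \eqref{nonzero}, we can define a derivation $\theta$ of $k(\Cbar)$ by $dy=\theta(y)\,dx_1/x_1$. Put $\ell_i=\theta(x_i)/x_i$. Fix $i$ for the moment, write $f=f_i$, and consider the integer polynomials
\[ A=U\frac{\partial f}{\partial U},\qquad B=V\frac{\partial f}{\partial V},\qquad R=\frac{f(U^p,V^p)-f(U,V)^p}{p}. \]
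They satisfy
\[ U\frac{\partial R}{\partial U}=A(U^p,V^p)-f^{p-1}A,\qquad V\frac{\partial R}{\partial V}=B(U^p,V^p)-f^{p-1}B. \]
Let $A_i,B_i,R_i\in k(\Cbar)$ be the values of $A,B,R$ at $(x_1,x_i)$; by (b), $B_i\ne0$. Since $f(x_1,x_i)=0$, the chain rule gives
\[ A_i+B_i\ell_i=0,\qquad \theta(R_i)=A_i^p+B_i^p\ell_i=B_i^p(\ell_i-\ell_i^p). \]
As $\theta$ kills $p$-th powers, the function $g_i=R_i/B_i^p$ satisfies $\theta(g_i)=\ell_i-\ell_i^p$.

For $\bc\in\ZZ^n$ put $\ell_{\bc}=\sum c_i\ell_i$ and $g_{\bc}=\sum c_ig_i$. Then $\ell_{\bc}^p=\sum c_i\ell_i^p$, so $\theta(g_{\bc})=\ell_{\bc}-\ell_{\bc}^p$. Hence the function
\[ G=g_{\ba}\ell_{\bb}^p-g_{\bb}\ell_{\ba}^p, \]
which depends only on $\ba$ and $\bb$ modulo $p$, has derivative
\[ \theta(G)=\ell_{\ba}\ell_{\bb}^p-\ell_{\bb}\ell_{\ba}^p=\ell_{\ba}\prod_{j=0}^{p-1}\ell_{\bb-j\ba}. \]
Since $\omega_{\bc}=\ell_{\bc}\,dx_1/x_1$, no factor is zero, by \eqref{nonzero}. Thus $G\ne0$. We let $E$ be the finite set consisting of $\Sbar$ and the zeros of $B_1,\dots,B_n$ and $G$.

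Let $P$ be as in the statement, with reduction $Q$. We may suppose that $Q\notin\Sbar$ and that no $B_i$ vanishes at $Q$, and we must show that $G(Q)=0$. The functions $\ell_i=-A_i/B_i$ and $g_i$ are then regular at $Q$, and the coordinates $\xi_i=x_i(P)$ lie in $W^{\times}$. With $f=f_i$ as before, we apply $\sigma$ to $f(\xi_1,\xi_i)=0$ and expand at $(\xi_1^p,\xi_i^p)$:
\[ 0=f(\sigma\xi_1,\sigma\xi_i)\equiv f(\xi_1^p,\xi_i^p)+pA(\xi_1^p,\xi_i^p)\,q(\xi_1)+pB(\xi_1^p,\xi_i^p)\,q(\xi_i)\pmod{p^2}. \]
Here $f(\xi_1^p,\xi_i^p)=pR(\xi_1,\xi_i)$. Dividing by $p$, we get $R_i(Q)+A_i(Q)^pq(\xi_1)+B_i(Q)^pq(\xi_i)=0$, that is, $q(\xi_i)=\ell_i(Q)^pq(\xi_1)-g_i(Q)$. As $q$ is a homomorphism,
\[ q(\bx^{\bc}(P))=\ell_{\bc}(Q)^p\,q(\xi_1)-g_{\bc}(Q)\qquad\text{for all } \bc\in\ZZ^n. \]
The left side vanishes for $\bc=\ba$ and for $\bc=\bb$. Eliminating $q(\xi_1)$ from these two equations gives $G(Q)=0$.
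\end{proof}

\step{4.4 Bounding the height:}

The next lemma is essentially \cite[Theorem 1]{BMZ}. We include a proof for completeness. It is a version of the known argument, in which the exponent vector is approximated by a bounded one; compare \cite{BMZ} and \cite[Chapter 1]{Zannier}.

\begin{lem} \label{height}
The height $h(x_1(P))$ is bounded on the set of $P\in C\setminus S$ such that $\bx^{\ba}(P)=1$ for some non-zero $\ba\in\ZZ^n$.
\end{lem}

\begin{proof}
Since $M$ has rank $n$, the formula $\|\mathbf y\|=\frac12\sum_{s\in S}|(M\mathbf y)_s|$ defines a norm on $\RR^n$, and $\|\bc\|=\deg\bx^{\bc}$ for non-zero $\bc\in\ZZ^n$. Put $\delta=\sum_i\deg x_i$.

Given $P$ and $\ba$, let $N=\|\ba\|$ and choose $\bc\in\ZZ^n$ with $|c_i-2\delta a_i/N|\le1/2$ for all $i$. Then $\|\bc-2\delta\ba/N\|\le\delta/2$, so
\begin{equation} \label{size}
3\delta/2\le\|\bc\|\le5\delta/2.
\end{equation}
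In particular $\bc$ belongs to a finite set independent of $P$. Moreover $\bx^{\bc}(P)^N=\bx^{N\bc-2\delta\ba}(P)$, where the exponents on the right are at most $N/2$ in absolute value. Hence
\[ h(\bx^{\bc}(P))\le\frac12\sum_{i=1}^n h(x_i(P)). \]
If $h(x_1(P))$ were unbounded, it would tend to infinity along a sequence of points with the same $\bc$. Dividing the last inequality by $h(x_1(P))$ and using \eqref{ratio}, we would get $\|\bc\|\le\delta/2$, against \eqref{size}.
\end{proof}

\step{4.5 End of the proof:}

Let $P\in\Sigma$ and take $\ba,\bb$ as in Lemma \ref{primitive}. Let $E'$ be the union of the set $E$ of Lemma \ref{frobenius} with the zeros and poles of $\omega_{\ba}$.

Every conjugate $P'$ of $P$ over $K$ satisfies $\bx^{\ba}(P')=1$, and $\bx^{\bb}(P')$ is a root of unity. Its reduction $Q$ lies in $E'$. Indeed, if $Q$ is not a zero or a pole of $\omega_{\ba}$, then $P'\in C(F)$ by Lemma \ref{disc}, and so $Q\in E$ by Lemma \ref{frobenius}. Counting the conjugates disc by disc with Lemma \ref{disc}, we obtain
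\begin{equation} \label{degree}
[K(P):K]\le\sum_{Q\in E'}(1+\ord_Q\omega_{\ba})=|E'|+2\gamma-2,
\end{equation}
where $\gamma$ is the common genus of $C$ and $\Cbar$.

The set $E'$ depends only on the classes of $\ba$ and $\bb$ modulo $p$, for which there are finitely many possibilities. So the points of $\Sigma$ have bounded degree. By Lemma \ref{height} and Northcott's theorem, $x_1$ takes only finitely many values on $\Sigma$. Since $x_1$ is non-constant, $\Sigma$ is finite, and Theorem \ref{main} is proved. \qed

\begin{rmk} \label{uniform}
The estimate \eqref{degree} does not use the bound for the height. It gives $[K(P):K]\ll p$ for all $P\in\Sigma$, where $p$ is any prime as in Section \ref{padic} and the implied constant depends only on $\delta$, $\gamma$ and $[K:\QQ]$. Indeed, $n\le\delta$ and $|S|\le2\delta$, each $x_i$ keeps its degree on $\Cbar$ by \eqref{expansion}, and each $f_i$ has degree at most $[K:\QQ]\delta$ in either variable. So the functions $B_i$ and $\ell_i$ have degree $\ll1$, while $g_i$ and $G$ have degree $\ll p$. Finally $\omega_{\ba}$ has at most $2\gamma-2+|S|$ zeros, and therefore $|E'|\ll p$.
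\end{rmk}

\end{document}
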